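\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{Proof}[1][Proof]
  {\par\noindent\textbf{#1.}\ }
  {\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\remark}{\medskip\par\noindent\textbf{Remark.}\ }

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\newcommand{\piece}[1]{\langle #1\rangle}
\newcommand{\JCTB}{\emph{J. Combin. Theory Ser. B}}
\newcommand{\SIAMDM}{\emph{SIAM J. Discrete Math.}}

\title{A short proof of the $9$-flow theorem for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Li, Luo, and Zhou recently showed that a signed graph with a
nowhere-zero integer flow has a nowhere-zero $9$-flow. They deduce this
by a polyhedral argument from the balanced $\Z_2\times\Z_3$-flow theorem
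of DeVos et al. In this paper, we make the deduction in less than a
page, using an Euler tour and the double cover. We then remove the need
for the theorem of DeVos et al.\ as well, so that the only flow theorem
quoted is Tutte's lifting theorem for ordinary graphs.
\end{abstract}

\section{Introduction}
Our graphs are finite, and loops and parallel edges are allowed.
Undefined terms are as in~\cite{BM2008}.

Bouchet~\cite{Bouchet} conjectured in 1983 that \emph{a signed graph
with a nowhere-zero integer flow has a nowhere-zero $6$-flow}, and he
established this with $216$ in place of $6$. The constant was lowered
to $30$ by Z\'yka~\cite{Zyka}, to $12$ by DeVos~\cite{DeVos}, to $11$ by
DeVos, Li, Lu, Luo, Zhang, and Zhang~\cite{DLLLZZ}, and to $9$ by Han,
Li, Luo, and Zhou~\cite{HLLZ}.

This paper gives a simpler proof of the last of these results.

\begin{theorem}[Han, Li, Luo, and Zhou~\cite{HLLZ}]\label{thm:main}
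If a signed graph is flow-admissible, then it has a nowhere-zero
$9$-flow.
\end{theorem}

Echeverr\'ia and Henderschedt~\cite{EH} have since reached $8$, a bound
that DeVos, Nurse, and \v{S}\'amal~\cite{DNS} had obtained for
$3$-edge-connected signed graphs. We do not recover that bound.

The proofs of the general bounds $11$, $9$, and $8$ all have two stages.
The first is the balanced $\Z_2\times\Z_3$-flow theorem
of~\cite{DLLLZZ}. Its proof relies on Seymour's $6$-flow theorem, on the
Watkins--Mesner theorem about circuits through three vertices, and on a
structure theorem for signed graphs without two edge-disjoint
unbalanced circuits. The second stage turns modulo flows into integer
flows. It uses splitting and perfect matchings in~\cite{DLLLZZ}, the
vertices of a half-integral polytope in~\cite{HLLZ}, and Tutte's factor
theorem on auxiliary graphs in~\cite{EH}.

We simplify both stages. Sections~\ref{sec:lifts} and~\ref{sec:proof}
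carry out the second stage with one Euler tour and one application of
Tutte's lifting theorem. They give a complete proof of
Theorem~\ref{thm:main} from the published theorem of~\cite{DLLLZZ}.
Section~\ref{sec:direct} then dispenses with that theorem and the three
results behind it. The new observation there is that it suffices to
find a suitable $\Z_3$-flow whose support contains a spanning tree, and
such a flow comes from a direct induction.

\section{Notation and terminology}\label{sec:prelim}

Our notation is close to that of~\cite{DLLLZZ,HLLZ}. In a \emph{signed
graph} $G$, each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$ and is
called \emph{positive} or \emph{negative} accordingly. We call $G$
\emph{ordinary} if it has no negative edge. The sign $\sigma(Q)$ of a
trail $Q$ is the product of the signs of its edges. A circuit of sign
$-1$ is \emph{unbalanced}, and a subgraph with no such circuit is
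\emph{balanced}. An edge set is \emph{even} if it gives every vertex
even degree.

An edge is a pair $a,\widehat a$ of half-edges. We write $e_a$ for the
edge and $v_a$ for the end of $a$. An \emph{orientation} gives each
half-edge a direction $\tau(a)\in\{1,-1\}$, where $1$ means away from
$v_a$, so that $\tau(a)\tau(\widehat a)=-\sigma(e_a)$. Let $A$ be an
abelian group and $f\in A^{E(G)}$. The \emph{outflow} of $f$ through $a$
is $\tau(a)f(e_a)$, and the \emph{boundary} of $f$ is given by
\[
 (Bf)(v)=\sum_{a:\,v_a=v}\tau(a)f(e_a).
\]
We call $f$ an \emph{$A$-flow} when $Bf=0$. A \emph{$k$-flow} is a
$\Z$-flow with all absolute values below $k$. The set of edges on which
$f$ is nonzero is $\supp(f)$. A flow with $\supp(f)=E(G)$ is
\emph{nowhere-zero}, abbreviated NZF, and $G$ is \emph{flow-admissible}
if it has a $\Z$-NZF. The supports of the $\Z_2$-flows are exactly the
even sets.

The choice of orientation is immaterial, since we may reverse an edge
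and negate its value. \emph{Switching} at $v$ reverses all half-edges at
$v$. This changes the signs of the nonloop edges at $v$ and preserves
all flows. Any balanced subgraph can be made positive by switchings. If
all edges inside a vertex set $X$ are positive, then adding the boundary
equations over $X$ shows that the outflows of a flow through the
remaining half-edges at $X$ sum to zero. In particular, the support of a
flow in an ordinary graph has no bridge.

Let $Q$ be a closed trail starting at $v$. Give its edges values $\pm1$
one after another, so that the first half-edge has outflow $1$ and the
two outflows cancel at each passage through a vertex. Give all other
edges the value $0$, and call this vector $\chi_Q$. The last half-edge
has outflow $-\sigma(Q)$, so
\begin{equation}\label{eq:trail}
 B\chi_Q=(1-\sigma(Q))\,\mathbf 1_v,
\end{equation}
where $\mathbf 1_v$ is the unit vector at $v$.

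We use the following classical theorem; see also the proof
of~\cite[Theorem~21.3]{BM2008}.

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:tutte}
For every $\Z_k$-flow $\varphi$ of an oriented ordinary graph, there is
a $k$-flow $f$ under the same orientation with $f\equiv\varphi\pmod k$.
\end{theorem}

Note that $f$ and $\varphi$ have the same support, because $|f(e)|<k$.

\section{Integer lifts of modulo flows}\label{sec:lifts}

The first lemma is due to Cheng, Lu, Luo, and Zhang~\cite{CLLZ}. We
reduce it to the Eulerian case, which was treated by Xu and
Zhang~\cite{XZ}.

\begin{lemma}\label{lem:two}
Let $G$ be a connected signed graph, and let $C$ be an even set with an
even number of negative edges. Then $G$ has a $3$-flow $g$ such that
$g(e)$ is odd if and only if $e\in C$.
\end{lemma}

\begin{Proof}
Form $G^C$ from $G$ by doubling every edge outside $C$, giving the copy
the same sign and orientation. Then $G^C$ has an Euler tour $Q$, and
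$\sigma(Q)=1$. By~\eqref{eq:trail}, $\chi_Q$ is a flow with all values
$\pm1$. Adding the values on the two copies of each doubled edge
gives~$g$.
\end{Proof}

Apart from the congruence, the second lemma is contained
in~\cite[Theorem~3.2]{DLLLZZ}; see also~\cite[Proposition~3.5]{Bouchet}.
We prove it with the double cover, a standard construction that is
applied to flows in~\cite{CWZ}, for example.

\begin{lemma}\label{lem:three}
For every $\Z_3$-flow $\varphi$ of a signed graph $G$, there is an
integer flow $w\equiv\varphi\pmod 3$ with all values in
$\{0,\pm1,\pm2,\pm4\}$.
\end{lemma}

\begin{Proof}
Form a digraph on $V(G)\times\{1,-1\}$ with one arc for each half-edge
$a$, running from $(v_a,\tau(a))$ to
$(v_{\widehat a},-\tau(\widehat a))$. Give this arc the value
$-\varphi(e_a)$. The boundary at $(v,s)$ is $-s(B\varphi)(v)=0$, so
Theorem~\ref{thm:tutte} gives a $3$-flow $f$ of the digraph with
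$f(a)\equiv-\varphi(e_a)\pmod3$.

Put $w(e_a)=f(a)+f(\widehat a)$. Then $(Bw)(v)$ is the boundary of $f$
at $(v,1)$ minus its boundary at $(v,-1)$, and so is zero. Moreover,
$w\equiv-2\varphi\equiv\varphi\pmod3$ and $|w(e)|\leq4$. If
$\varphi(e_a)=0$, then $f(a)=f(\widehat a)=0$, so $w$ never takes the
values $\pm3$.
\end{Proof}

\section{Proof of the 9-flow theorem}\label{sec:proof}

Following~\cite{DLLLZZ}, we call a $\Z_2\times\Z_3$-flow $(f_1,f_2)$
\emph{balanced} when the number of negative edges in $\supp(f_1)$ is
even.

\begin{theorem}[DeVos et al.~{\cite[Theorem~1.3]{DLLLZZ}}]
\label{thm:z2z3}
A flow-admissible signed graph has a balanced $\Z_2\times\Z_3$-NZF.
\end{theorem}

Applied to each component, this theorem and the next one give
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:conversion}
A connected signed graph with a balanced $\Z_2\times\Z_3$-NZF
$(f_1,f_2)$ has a $9$-NZF.
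\end{theorem}

\begin{Proof}
Take $g$ from Lemma~\ref{lem:two} with $C=\supp(f_1)$. Then take $w$
from Lemma~\ref{lem:three} with $\varphi\equiv f_2+2g\pmod3$, and let
\[
 h=3g+w.
\]
If $g(e)=\pm1$, then $1\leq|h(e)|\leq7$, because $|w(e)|\leq4$ and
$|w(e)|\ne3$. If $g(e)$ is even, then $f_2(e)\ne0$, and hence
$w(e)\ne2g(e)$. For $g(e)=0$, this gives $1\leq|h(e)|\leq4$. For
$g(e)=2$, it gives $-4\leq w(e)\leq2$, and so $2\leq h(e)\leq8$. The
case $g(e)=-2$ is symmetric. Thus $h$ is a $9$-NZF.
\end{Proof}

\remark Lifting $f_2$ instead of $f_2+2g$ gives the bound $11$
of~\cite{DLLLZZ}. The shift by $2g$ is implicit in~\cite{HLLZ}: the flow
$f-6x+2g$ constructed there equals $3g+w$ with
$w=f-g-6x\equiv f_2+2g\pmod3$. Once the flow is written in this form,
the polytope and the selection of its vertex are no longer needed.

\section{Avoiding the balanced flow theorem}\label{sec:direct}

We now prove Theorem~\ref{thm:main} without Theorem~\ref{thm:z2z3}. If
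the support of a $\Z_3$-flow contains a spanning tree, then its zeros
lie in an even set, and only the parity of the number of negative edges
remains to be settled. We first construct such a flow, and then deal
with the parity.

\subsection{Spanning modulo 3-flows}

A flow is \emph{spanning} if its support contains a spanning tree. For
the induction we allow \emph{legs}, that is, half-edges belonging to no
edge. A leg has a direction and carries a value. It contributes to the
degree and the boundary at its end like any other half-edge.

For $X\subseteq V(H)$, let $H\piece X$ consist of the vertices of $X$,
the edges with both ends in $X$, and all other half-edges at $X$,
regarded as legs. Let $d(X)$ be the number of legs of $H\piece X$. We
call $X$ connected or balanced if $H\piece X$ is so. We call $H$
\emph{reduced} if it is connected and cubic and has no balanced set $X$
with $d(X)\in\{1,2\}$. If $H$ is reduced, then so is $H\piece X$ for
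every connected set $X$.

The proof below removes nonseparating paths and circuits. This idea
comes from Seymour's second proof of the $6$-flow
theorem~\cite[Section~5]{Seymour}; see also~\cite{JLPT}. Signed versions
for $3$-connected cubic graphs, due to DeVos and to Brewer Castano,
McDonald, and Nurse, appear in~\cite{BMN}. Nonzero values on legs play
the role of the waterings of~\cite{DeVos,DLLLZZ}.

\begin{lemma}\label{lem:spanning}
Every reduced signed graph $H$ has a spanning $\Z_3$-flow. If $H$ has a
leg $\ell$, then the flow can be chosen to take any prescribed value on
$\ell$, possibly zero, and to be nonzero on all other legs.
\end{lemma}

\begin{Proof}
Since $2$ is invertible in $\Z_3$, equation~\eqref{eq:trail} implies the
following.
\begin{equation}\label{eq:absorb}
 \begin{gathered}
 \text{On an unbalanced circuit, every $\Z_3$-valued function on the}\\
 \text{vertices is the boundary of a function on the edges.}
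 \end{gathered}
\end{equation}

We use induction on $|V(H)|$. Suppose first that $H$ has only one
vertex, or only two vertices joined by parallel edges. If $H$ is a
vertex with three legs, use the outflows $\pm(1,1,1)$ or $(0,1,-1)$. If
$H$ consists of three parallel edges, send a unit around two edges of
the same sign. Otherwise $H$ is an unbalanced circuit of length one or
two with a leg at each vertex. Give $\ell$ its prescribed value and the
other leg, if any, the value $1$, and apply~\eqref{eq:absorb}. From now
on we exclude these cases.

\begin{claim}\label{cl:small}
We may assume that every connected balanced set $X\subsetneq V(H)$ with
$d(X)\leq3$ is a single vertex with $d(X)=3$.
\end{claim}
\begin{proof}
We have $d(X)=3$ because $H$ is reduced. Suppose that $|X|\geq2$. Switch
so that the edges inside $X$ are positive, delete them, and identify $X$
to one vertex $x$. The new graph is reduced, so by induction it has a
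flow $\varphi$ as in the lemma. Since $\varphi$ is spanning, its three
outflows at $x$ are not all zero. In a suitable order they are therefore
$\pm(1,1,1)$ or $(0,1,-1)$.

Apply induction to $H\piece X$, prescribing the first of these outflows.
The other two outflows are nonzero, and all three sum to zero. Hence the
flow obtained, or its negative, agrees with $\varphi$ on all three legs.
Together they form the required flow of $H$.
\end{proof}

A \emph{route} is either an unbalanced circuit, or a path together with
two distinct legs of $H$, one at each end. The path may be a single
vertex. A connected set containing no route is balanced and is incident
with at most one leg of $H$.

Let $r$ be the end of $\ell$, or any vertex if $H$ has no legs. Every
component $X$ of $H-r$ contains a route. Indeed, otherwise $d(X)\leq3$,
since either $H$ has no legs or at most two edges join $X$ to $r$. By
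Claim~\ref{cl:small}, $X$ is then a single vertex, with three edges to
$r$ or with two edges to $r$ and a leg. Both cases have been excluded.

We can therefore choose a minimal connected set
$W\subseteq V(H)\setminus\{r\}$ such that $W$ contains a route and
$R=V(H)\setminus W$ is connected. Let $N\ne\varnothing$ be the set of
vertices of $W$ with a neighbor in $R$. For $v\in N$, each component of
$W\setminus\{v\}$ has a connected complement in $H$. Thus, by
minimality,
\begin{equation}\label{eq:routes}
 \text{every route in $W$ contains all of $N$.}
\end{equation}
Let $P$ be a route in $W$. If some route in $W$ is a path, take $P$ to
be a shortest such path. Each vertex of $N$ has two half-edges in $P$
and one edge to $R$.

\begin{claim}\label{cl:route}
Either $W=N$, or $P$ is a circuit and $W\setminus N$ consists of one
vertex of $P$, which is incident with a leg of $H$.
\end{claim}
\begin{proof}
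Let $X$ be a component of $W\setminus N$. By~\eqref{eq:routes}, $X$ is
balanced and is incident with at most one leg of $H$. Every edge leaving
$X$ ends in $N$, and hence lies in $P$.

Suppose that $X$ contains two components of $P-N$, and take a shortest
path $L$ in $X$ joining two different ones. If $P$ is a path, shortcut
it along $L$. If $P$ is a circuit, then $L$ forms an unbalanced circuit
with one of the two arcs of $P$ between its ends. In both cases we
obtain a route missing a vertex of $N$, contrary to~\eqref{eq:routes}.

So at most two edges leave $X$, and $d(X)\leq3$. By
Claim~\ref{cl:small}, $X$ is a single vertex incident with two edges of
$P$ and a leg of $H$. If $P$ were a path, this leg would give a shorter
one. Hence $P$ is a circuit. By the choice of $P$, only one leg of $H$
is incident with $W$, so $X$ is unique.
\end{proof}

\noindent\textbf{The final step.}
By induction, $H\piece R$ has a spanning flow that takes the prescribed
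value on $\ell$ and is nonzero on all its other legs. (If $H$ has no
legs, prescribe the value $1$ on any leg of $H\piece R$.) This gives a
nonzero value to every edge between $R$ and $N$. It remains to satisfy
the boundary equations on $W$.

If $P$ is a path, give its first leg a value $t$. The equations along
$P$ determine the values on its edges and a value $c\pm t$ on its last
leg, where $c$ does not depend on $t$. Some $t\in\Z_3$ makes both legs
nonzero. The flow is spanning because $W=N$.

If $P$ is a circuit, give the value $1$ to the leg of $H$ at $W$, if
there is one, and apply~\eqref{eq:absorb}. The boundary equation at the
end of that leg forces a nonzero value on one of its two edges to $N$.
So the flow is again spanning.
\end{Proof}

\subsection{Covering the edges outside a tree}

For a spanning tree $T$ and a set $F\subseteq E(G)\setminus E(T)$, let
$C(F)$ be the symmetric difference of the fundamental circuits of the
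edges of $F$. This set is even, and $C(F)\setminus E(T)=F$. The next
lemma will be used when the parity is wrong. Its proof builds a $3$-flow
from negative closed trails, as M\'a\v{c}ajov\'a and
\v{S}koviera~\cite{MS} do for signed Eulerian graphs.

\begin{lemma}\label{lem:odd}
Let $G$ be a $3$-edge-connected signed graph with a spanning tree $T$ of
positive edges. If the number of negative edges is odd and at least
three, then $G$ has a $3$-flow that is nonzero on every edge
outside~$T$.
\end{lemma}

\begin{Proof}
Let $e=uv$ be a negative edge, and let $F$ be the set of all other edges
outside $T$. Form $K=(G-e)^{C(F)}$ as in the proof of
Lemma~\ref{lem:two}. A \emph{split} is a pair $(P,Q)$ of negative closed
trails that partition $E(K)$.

It suffices to find a split with $u\in V(P)$ and $v\in V(Q)$. Indeed,
start $P$ at $u$ and $Q$ at $v$. By~\eqref{eq:trail}, for suitable signs
the vector $\pm\chi_P\pm\chi_Q$ becomes a flow when $e$ is given the
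value $2$. Adding the values on the copies of each doubled edge yields
the required $3$-flow.

Splits exist. An Euler tour of $K$ is positive. Mark each of its visits
to a vertex with the sign of the part traversed so far. If the mark
depended only on the vertex, it would be constant along $T$, which is
impossible because $K$ has a negative edge. So two visits to some vertex
have different marks, and they cut the tour into a split.

Suppose that no split has $u\in V(P)$ and $v\in V(Q)$. Since the two
trails may be exchanged,
\begin{equation}\label{eq:avoid}
 \text{in every split with $u\in V(P)$, the trail $Q$ avoids $u$ and $v$.}
\end{equation}
In such a split $P$ meets $Q$, as $K$ is connected. Hence $P$, read
cyclically, has a subtrail $L$ through $u$ whose ends $x,y$ lie on $Q$.
Choose $P$, $Q$, and $L$ with $L$ as short as possible. Then no interior
vertex of $L$ lies on $Q$.

Let $M$ be the rest of $P$, and cut $Q$ into two trails $Q_1,Q_2$
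between $x$ and $y$. (If $x=y$, trails without edges are allowed.) Since
$Q_1$ and $Q_2$ have opposite signs, we may assume that
$\sigma(Q_1)=\sigma(M)$. Then $(L\cup Q_1,\,M\cup Q_2)$ is another
split. By~\eqref{eq:avoid}, $M$ avoids $u$ and $v$. By the choice of
$L$, no interior vertex of $L$ lies on $M$.

Thus $X=V(Q)\cup V(M)$ contains neither end of $e$, and the only edges
of $K$ leaving $X$ are the first and last edges of $L$. This contradicts
the $3$-edge-connectivity of $G$.
\end{Proof}

\subsection{Completion of the proof}

The reduction to reduced graphs is standard. It needs one known fact
about ordinary graphs, which we prove by the counting argument used
in~\cite{DLLLZZ,DNS} and attributed in~\cite{DLLLZZ} to Seymour.

\begin{lemma}\label{lem:prescribe}
Let $e$ be an edge of an oriented ordinary graph that has a $k$-NZF, and
let $c$ be an integer with $0<|c|<k$. Then some $k$-NZF takes the value
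$c$ on~$e$.
\end{lemma}

\begin{Proof}
Let $F$ be an edge set containing $e$, and let
$b\in\Z_k\setminus\{0\}$. The number of $\Z_k$-flows with support in $F$
and value $b$ on $e$ does not depend on $b$: it is zero if $e$ is a
bridge of $F$, and otherwise we can add multiples of a circuit through
$e$. By inclusion--exclusion, the number of $\Z_k$-NZFs with value $b$
on $e$ does not depend on $b$ either. So Theorem~\ref{thm:tutte} gives a
$k$-NZF $f$ with $f(e)\equiv c\pmod k$. If $f(e)\ne c$, reorient so that
$f$ is positive, subtract $k$ along a directed circuit through $e$, and
return to the original orientation.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{thm:main} without Theorem~\ref{thm:z2z3}]
A flow-admissible signed graph has no vertex of degree one. Delete its
isolated vertices, and replace each vertex of degree $d\geq2$ by a
circuit of $d$ positive edges, attaching one old half-edge to each new
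vertex. A nowhere-zero integer flow extends over these circuits, and it
becomes nowhere-zero on them once a large flow is added around each.
Conversely, a $9$-NZF of the new graph restricts to one of the old
graph. So it suffices to treat cubic graphs. Let $G$ be a cubic
counterexample with as few vertices as possible. Then $G$ is connected.

\begin{claim}\label{cl:reduced}
The graph $G$ is reduced.
\end{claim}
\begin{proof}
Suppose that $X$ is balanced and $d(X)\in\{1,2\}$, and switch so that
the edges inside $X$ are positive. The outflows of any flow through the
legs of $G\piece X$ sum to zero. Since $G$ is flow-admissible, $d(X)=2$.
Orient the two cut edges so that one half-edge at $X$ points away from
its end and the other towards its end. Every flow then has the same
value on both edges.

Pair the four half-edges of the cut anew: the two at $X$ form a positive
edge, and the other two form an edge whose sign is determined by their
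directions. This splits $G$ into two smaller flow-admissible cubic
graphs, so each has a $9$-NZF. The graph on $X$ is ordinary. By
Lemma~\ref{lem:prescribe}, its flow can be chosen so that the two new
edges have the same value. This gives a $9$-NZF of $G$, a contradiction.
\end{proof}

\begin{claim}\label{cl:phi}
There is a spanning $\Z_3$-flow $\varphi$ of $G$ such that
$\supp(\varphi)$ has a bridge if $G$ is not $3$-edge-connected.
\end{claim}
\begin{proof}
If $G$ is $3$-edge-connected, apply Lemma~\ref{lem:spanning} to $G$.
Otherwise take a smallest edge cut. It has at most two edges, and its
sides $X$ and $Y$ are connected. Let $e$ be an edge of the cut.
Lemma~\ref{lem:spanning} gives spanning flows of $G\piece X$ and
$G\piece Y$ that are nonzero on the halves of $e$ and zero on the halves
of the other cut edge, if there is one. After negating one flow if
necessary, they agree on $e$. Their union is a spanning flow, and $e$ is
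a bridge of its support.
\end{proof}

\noindent\textbf{The final step.}
Take a spanning tree $T$ in $\supp(\varphi)$, and switch so that $T$ is
positive. Let $F=E(G)\setminus E(T)$.

If the number of negative edges is even, let $C=C(F)$. If it is odd and
some negative edge $e$ lies in $\supp(\varphi)$, let
$C=C(F\setminus\{e\})$. In both cases the $\Z_2$-flow with support $C$
and the flow $\varphi$ form a balanced $\Z_2\times\Z_3$-NZF, and
Theorem~\ref{thm:conversion} gives a $9$-NZF.

Hence the number of negative edges is odd, and every edge of
$\supp(\varphi)$ is positive. So $\varphi$ is a flow of an ordinary
subgraph. Theorem~\ref{thm:tutte} gives a $3$-flow $w$ with the same
support. This support has no bridge, so $G$ is $3$-edge-connected by
Claim~\ref{cl:phi}. There are at least three negative edges, since the
sum of all boundary equations would force every integer flow to vanish
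on a unique negative edge. Lemma~\ref{lem:odd} now gives a $3$-flow $g$
that is nonzero on $F$. As $w$ is nonzero on $T$, the flow $3g+w$ is a
$9$-NZF. This contradiction completes the proof.
\end{Proof}

\remark This section does not reprove Theorem~\ref{thm:z2z3}, because
the last case produces no balanced $\Z_2\times\Z_3$-NZF. In that case
$\varphi$ lifts to a $3$-flow rather than a $5$-flow, so any $3$-flow
covering its zeros is enough. This is why no structure theorem is
needed.

\end{document}
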